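\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\varepsilon}
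\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[KK-duality beyond Temperley--Lieb]{KK-duality for arbitrary quadratic polynomials and for gapped subproduct systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cuntz--Pimsner algebras of the subproduct systems defined by an arbitrary noncommutative quadratic form and by its transpose are $KK$-dual. This removes the Temperley--Lieb hypothesis from a theorem of Arici, Gerontogiannis and Neshveyev. The duality is implemented by the left and right creation operators on the Fock space and by an explicit unitary, except for the relation of the Jordan plane. For that relation the two families of operators do not commute modulo compacts, and we obtain the duality by other means.

We also prove $KK$-duality, with explicit classes, for any number of relations of any degrees, provided the associated spin chain has a spectral gap. Without the gap it can fail already for quadratic relations.
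\end{abstract}

\maketitle

\section*{Introduction}

$KK$-duality is the form that Spanier--Whitehead duality takes for C$^*$-algebras. It consists of a $K$-homology class $\Delta$ and a $K$-theory class $\delta$ for the tensor product of two algebras, and it identifies the $K$-theory of either algebra with the $K$-homology of the other. Kaminker and Putnam~\cite{KP} found such a duality between the Cuntz--Krieger algebras of a matrix and of its transpose. Their class $\Delta$ comes from the fact that the left and right creation operators on a Fock space commute modulo compacts. The result has been extended to Ruelle algebras~\cite{KPW} and to Cuntz--Pimsner algebras of certain correspondences~\cite{RRS}.

Left and right creation operators are available for every homogeneous ideal of a free algebra, that is, for every standard subproduct system of finite-dimensional Hilbert spaces~\cite{SS}. Consider the ideal generated by $P=\sum_{i,j=1}^m a_{ij}X_iX_j$, put $A=(a_{ij})$, and let $P^\dagger$ be defined by $A^t$. Arici, Gerontogiannis and Neshveyev~\cite{AGN} proved that the Fock space class $\Delta$ implements a duality between the Cuntz--Pimsner algebras $\OO_P$ and $\OO_{P^\dagger}$ when $P$ is a Temperley--Lieb polynomial, meaning that $A\bar A$ is a nonzero multiple of a unitary. Their proof, like the analysis of $\OO_P$ in~\cite{HN1,HN2}, rests on the large quantum symmetry group of such a polynomial. Arici and Ge~\cite{AGe} have since computed the $K$-theory for free products of these systems, and duality for commutative ideals is studied in~\cite{AGG}. We are not aware of a duality theorem for a class of quadratic forms larger than that of~\cite{AGN}.

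Our main result needs no assumption on $A$. Say that $P$ is of \emph{Jordan type} if $P=xy-yx+y^2$ for some linearly independent linear forms $x,y$.

\begin{thmA}
For every $A\in M_m(\C)$ the algebras $\OO_P$ and $\OO_{P^\dagger}$ are nuclear and $KK$-dual with dimension shift $1$. Moreover:
\begin{enumerate}
\item If $P$ is not of Jordan type, then the left and right Toeplitz algebras commute modulo compacts, and the resulting class $\Delta$ implements the duality. The dual class is given by the unitary~\eqref{eq:W} if $\rank A\ge2$, and by the unitary~\eqref{eq:U} if $\rank A\le1$.
\item If $P$ is of Jordan type, then the two Toeplitz algebras do not commute modulo compacts, so $\Delta$ does not exist.
\item If $\rank A\ge2$, then $K_0(\OO_P)\cong\Z/(m-2)\Z$, while $K_1(\OO_P)\cong\Z$ for $m=2$ and $K_1(\OO_P)=0$ for $m\ge3$.
\end{enumerate}
\end{thmA}

For Temperley--Lieb polynomials the classes in (1) are those of~\cite{AGN}. Part (2) contrasts with the commutative situation, where commutation modulo compacts is Arveson's essential normality conjecture, recently proved in~\cite{BD,DFT}.

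Our second result concerns arbitrary relations. The fibres of a subproduct system with finitely many relations are the ground state spaces of a frustration-free spin chain. If this chain has a uniform spectral gap, then the system is \emph{gapped} in the sense of Definition~\ref{def:gap}.

\begin{thmB}
For every gapped subproduct system the left and right Cuntz--Pimsner algebras are nuclear and commute in the Calkin algebra of the Fock space. The class $\Delta$ and the class of the unitary~\eqref{eq:U} implement a $KK$-duality between them.
\end{thmB}

This covers all finitely generated monomial ideals, and thus the Cuntz--Krieger algebras. It also covers the Temperley--Lieb polynomials with parameter $q<1$. In Section~\ref{sec:examples} we give an ideal with quadratic generators whose two Cuntz--Pimsner algebras are not $KK$-dual at all. So Theorem~A does not extend to arbitrary sets of quadratic relations, and the gap cannot be dropped from Theorem~B.

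The proofs use no quantum groups. Section~2.4 of~\cite{AGN} explains why the argument of Kaminker and Putnam does not apply directly to the unitary considered there. We observe that it does apply to the operator that moves one letter between two copies of the Fock space, once this operator is cut down by the projection $p$ onto the vectors that can be glued together. In the gapped case $p$ lies in the tensor product of the Toeplitz algebras, which gives Theorem~B. For Theorem~A we first show that all quadratic forms outside an explicit critical family are gapped. This extends to all $m$ a theorem of Bravyi and Gosset~\cite{BG} for $m=2$, which we use as an input. For critical forms we deform the unitary~\eqref{eq:W} into~\eqref{eq:U} along the graphs of an operator with cokernel $p$. The Jordan plane is treated separately in Section~\ref{sec:Jordan}.

In the Jordan case our duality comes from a $KK$-equivalence and its classes are not explicit. We do not address the Drinfeld double equivariant duality asked for in~\cite{AGN}, and we do not know whether duality holds for every single relation of degree greater than two.

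\section{Preliminaries}

\subsection{Subproduct systems}

Let $H=\C^m$, with orthonormal basis $(\xi_i)_i$. Inner products are linear in the first variable. We identify the tensor algebra $T(H)$ with $\C\langle X_1,\dots,X_m\rangle$ and often omit tensor signs. Let $J=\bigoplus_{n\ge2}J_n$ be a homogeneous ideal, and write $\equiv$ for congruence modulo $J$. The associated subproduct system has fibres $H_n=H^{\otimes n}\ominus J_n$, so that $H_{a+b}\subset H_a\otimes H_b$. Denote by $f_n$ the projection $H^{\otimes n}\to H_n$, by $\F=\bigoplus_{n\ge0}H_n$ the Fock space, and by $e_n$ the projection $\F\to H_n$.

For $\alpha\in H^{\otimes k}$ and $\xi\in H_n$ put
\[
L_\alpha\xi=f_{k+n}(\alpha\otimes\xi),\qquad R_\alpha\xi=f_{n+k}(\xi\otimes\alpha),
\]
and write $L_i,R_i$ when $\alpha=\xi_i$. These operators depend only on $\alpha$ modulo $J$ and have norm at most $\|\alpha\|$. Their adjoints are the contractions with $\alpha$ in the first, respectively last, $k$ legs. We have $[L_i,R_j]=0$ and $\sum_iL_iL_i^*=\sum_iR_iR_i^*=1-e_0$.

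The Toeplitz algebras $\TT=C^*(1,L_1,\dots,L_m)$ and $\TT^\dagger=C^*(1,R_1,\dots,R_m)$ contain $\K=\K(\F)$, and the Cuntz--Pimsner algebras are $\OO=\TT/\K$ and $\OO^\dagger=\TT^\dagger/\K$, see~\cite{Vis}. Let $s_i\in\OO$ be the image of $L_i$. The grading of $\F$ defines the gauge action of $\T$ on these algebras. Reversing the order of the legs identifies $\TT^\dagger$ with the left Toeplitz algebra of the reversed ideal $J^\dagger$. In particular, for $J=\langle P\rangle$ we have $\OO=\OO_P$ and $\OO^\dagger=\OO_{P^\dagger}$.

\subsection{KK-duality}

We keep the conventions of~\cite{AGN}. Separable C$^*$-algebras $B$ and $B'$ are \emph{$KK$-dual with dimension shift $1$} if there are $\Delta\in KK_1(B\otimes B',\C)$ and $\delta\in KK_1(\C,B'\otimes B)$ with
\[
\delta\otimes_{B'}\Delta=1_{KK(B,B)},\qquad \delta\otimes_B\Delta=-1_{KK(B',B')}.
\]
The product with $\delta$ is then an isomorphism $K^j(B')\to K_{j+1}(B)$. The existence of a duality depends only on the $KK$-equivalence classes of $B$ and $B'$.

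We view $C_0(\R)$ as the ideal of $C(\T)$ generated by $z-1$. Let $S$ be the unilateral shift on $\ell^2(\Z_+)$. The Bott class $\beta\in KK_1(\C,C_0(\R))$ is the inverse of the class of the extension $z\mapsto S$. The class of a unitary in a matrix algebra over $B'\otimes B$ is the image of $\beta$ under the homomorphism sending $z$ to this unitary.

\section{Duality for gapped subproduct systems}

\subsection{The fundamental class}

Consider on $\F\otimes\F$ the contraction
\[
Z=\sum_iR_i\otimes L_i^*\in\TT^\dagger\otimes\TT .
\]
If we view $H_a\otimes H_b$ as a subspace of $H^{\otimes(a+b)}$, then for $b\ge1$ the operator $Z\colon H_a\otimes H_b\to H_{a+1}\otimes H_{b-1}$ is the restriction of $f_{a+1}\otimes1$. Let $p$ be the projection that maps every $H_a\otimes H_b$ onto its subspace $H_{a+b}$. It commutes with $Z$, and the norm of $Z^k(1-p)$ on $H_a\otimes H_{k+b}$ is
\[
\eps(a,k,b)=\|(f_{a+k}\otimes1^{\otimes b})(1^{\otimes a}\otimes f_{k+b})-f_{a+k+b}\|.
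\]
This quantity is familiar from the theory of spin chains~\cite{FNW,Na}.

\begin{definition}\label{def:gap}
The subproduct system is \emph{gapped} if $\|Z^k(1-p)\|=\sup_{a,b}\eps(a,k,b)<1$ for some $k$. It is \emph{local} if $\sup_b\eps(1,k,b)\to0$ and $\sup_a\eps(a,k,1)\to0$ as $k\to\infty$.
\end{definition}

Both conditions are invariant under reversal. In the gapped case $\|Z^k(1-p)\|\to0$, so gapped systems are local. The next lemma explains the name.

\begin{lemma}\label{lem:ham}
Suppose that $J_n=\sum_iH^{\otimes i}J_dH^{\otimes(n-d-i)}$ for all $n\ge d$, where $d\ge2$, and put $h_n=\sum_i1^{\otimes i}\otimes(1-f_d)\otimes1^{\otimes(n-d-i)}$. If there is $\gamma>0$ such that $h_n\ge\gamma(1-f_n)$ for all $n\ge d$, then the system is gapped.
\end{lemma}

\begin{proof}
Let $\xi\in(H_a\otimes H_b)\ominus H_{a+b}$, with $a\ge1$ and $b\ge d-1$. At most $d-1$ terms of $h_{a+b}$ do not annihilate $\xi$, and each of them is dominated by $1-f_{a+d-1}\otimes1$. Hence $\gamma\|\xi\|^2\le(d-1)(\|\xi\|^2-\|Z^{d-1}\xi\|^2)$. For the remaining $a,b$ we have $Z^{d-1}(1-p)=0$ on $H_a\otimes H_b$.
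\end{proof}

For monomial ideals the terms of $h_n$ commute, so we can take $\gamma=1$.

Define $I_a\colon\F\to H_a\otimes\F$ by $I_a=\sum_\alpha f_a\alpha\otimes L_\alpha^*$, where $\alpha$ runs over the words of length $a$ in the basis vectors. This map is the inclusion $H_{a+b}\to H_a\otimes H_b$ on $H_{a+b}$, and is zero on $H_n$ for $n<a$. Therefore
\begin{equation}\label{eq:I1}
I_a^*I_a=1-\sum_{n<a}e_n,\qquad I_aI_a^*=p(e_a\otimes1),\qquad ZI_a=I_{a+1},
\end{equation}
\begin{equation}\label{eq:I2}
(L_i^*\otimes1)I_{a+1}=I_aL_i^*,\qquad\|(L_i\otimes1)I_a-I_{a+1}L_i\|\le\sup_b\eps(1,a,b).
\end{equation}

\begin{prop}\label{prop:local}
For a local system, $\TT$ and $\TT^\dagger$ are nuclear and commute modulo $\K$.
\end{prop}

\begin{proof}
For $\xi,\eta\in H_n$, $n\ge1$, we have $([L_i^*,R_j]\xi,\eta)=((f_{n+1}-1)(\xi\otimes\xi_j),\xi_i\otimes\eta)$. So the norm of $[L_i^*,R_j]$ on $H_n$ is at most $\eps(1,n-1,1)$, which tends to zero.

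For nuclearity we argue as in~\cite{VV}. By~\eqref{eq:I2}, $\|(x\otimes1)I_n-I_nx\|\to0$ for every $x$ in the fixed point algebra $\TT^\T$. Hence the unital completely positive maps
\[
\TT^\T\to\TT^\T,\qquad x\mapsto\sum_{k<n}e_kxe_k+I_n^*(e_nxe_n\otimes1)I_n,
\]
converge pointwise to the identity. They factor through $\bigoplus_{k\le n}B(H_k)$, so $\TT^\T$ is nuclear. Then so is $\TT$, by~\cite[Theorem~4.5.2]{BO}. The same applies to $\TT^\dagger$.
\end{proof}

Thus for a local system multiplication defines a homomorphism $\OO\otimes\OO^\dagger\to\QQ(\F)$ into the Calkin algebra. As in~\cite{KP,AGN}, we denote by $\Delta\in KK_1(\OO\otimes\OO^\dagger,\C)$ the class of this extension.

\subsection{An extension representing the Kasparov product}\label{sec:ext}

Assume that the system is local, and consider the Hilbert $\OO$-module $E=\F\otimes\OO$. Let $y$ be an adjointable operator on $E^r$ which, modulo compact operators, is invertible and commutes with $\TT\otimes1$. We get a homomorphism
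\[
C(\T)\otimes\OO\to\QQ(E^r),\qquad z\otimes1\mapsto y|y|^{-1},\quad1\otimes s_i\mapsto L_i\otimes1 .
\]
Denote by $\langle y\rangle\in KK_1(C_0(\R)\otimes\OO,\OO)$ the class of its restriction to $C_0(\R)\otimes\OO$. All these extensions are semisplit, by nuclearity.

If $y\in M_r(\TT^\dagger\otimes\OO)$ lifts an invertible element of $M_r(\OO^\dagger\otimes\OO)$ with class $\delta$, then $\langle y\rangle=\beta^{-1}\otimes\delta\otimes_{\OO^\dagger}\Delta$, see~\cite[Section~2.3]{AGN}. So the first duality relation says that $\langle y\rangle$ equals $\beta^{-1}\otimes1$, the class of the extension
\begin{equation}\label{eq:std}
z\otimes1\mapsto S\otimes1,\qquad1\otimes s_i\mapsto1\otimes s_i .
\end{equation}

The second relation will follow by symmetry. Reversing all the legs of $\F\otimes\F$ interchanges $R_i\otimes1$ and $1\otimes L_i$ and replaces $J$ by $J^\dagger$. For both of our dual classes it turns the defining unitary for $J$ into the adjoint of the defining unitary for $J^\dagger$. Since $z\mapsto\bar z$ changes the sign of $\beta$, the first relation for $J^\dagger$ then gives $\delta\otimes_\OO\Delta=-1$ for $J$.

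By~\eqref{eq:I1}, $p$ defines a projection on $E$. Hence we can consider on $E$ the operator
\begin{equation}\label{eq:U}
U=Zp+1-p .
\end{equation}

\begin{prop}\label{prop:KP}
For a local system, the class $\langle U\rangle$ is defined and equals $\beta^{-1}\otimes1$.
\end{prop}

\begin{proof}
We follow the argument of~\cite{KP,KPW} in the form given in~\cite[Section~2.4]{AGN}. By~\eqref{eq:I1}, the maps $I_a$ define an adjointable isometry $I\colon\ell^2(\Z_+)\otimes\OO\to E$ with $II^*=p$ and $UI=I(S\otimes1)$. By~\eqref{eq:I2}, modulo compacts it intertwines $S\otimes s_i$ with $L_i\otimes1$, and $S^*\otimes s_i^*$ with $L_i^*\otimes1$. On $(1-p)E$ we have $U=1$, so $C_0(\R)\otimes\OO$ acts there by zero. Thus $\langle U\rangle$ is the class of the extension
\[
z\otimes1\mapsto S\otimes1,\qquad1\otimes s_i\mapsto S\otimes s_i .
\]
Identify $C_0(\R)\otimes\OO$ with $C_0((0,2\pi),\OO)$ by $z=e^{i\theta}$. The last extension is the composition of~\eqref{eq:std} with the automorphism that applies the gauge automorphism of $e^{i\theta}$ at the point $\theta$. Replacing $e^{i\theta}$ by $e^{i\lambda\theta}$, $0\le\lambda\le1$, connects this automorphism to the identity.
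\end{proof}

\subsection{The dual class}

\begin{proof}[Proof of Theorem~B]
On $H_a\otimes H_b$ we have $Z^{*b}Z^b=p$, and $Z^{*k}Z^kp=p$ for $k\le b$. Hence
\[
Z^{*k}Z^k+\sum_{b<k}Z^{*b}Z^b(1\otimes e_b)-p=Z^{*k}Z^k(1-p).
\]
The right hand side tends to zero in norm, so $p$ and $U$ belong to $\TT^\dagger\otimes\TT$. As $1-U^*U=1\otimes e_0$ and $1-UU^*=e_0\otimes1$, the image of $U$ in $\OO^\dagger\otimes\OO$ is unitary. Let $\delta$ be its class. Proposition~\ref{prop:KP} gives the first duality relation. Reversal takes $Z$ to $Z^*$ and $p$ to $p$, hence $U$ to $U^*$, and the second relation follows.
\end{proof}

\subsection{Two examples}\label{sec:examples}

Let $u,v,x$ be orthonormal, and put $\zeta_n=n^{-1/2}\sum_{k<n}u^kvu^{n-k-1}$.

For $J=\langle uv-vu,\,v^2\rangle$ in the variables $u,v$, the space $H_n$ has the basis $u^n,\zeta_n$ for $n\ge1$. The operators $L_v,R_v$ are compact, and $L_u=R_u$ is a shift of multiplicity two modulo compacts. So $\OO=\OO^\dagger=C(\T)$ and $\Delta$ exists. But $\Delta$ is divisible by $2$, so it does not implement a duality.

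For $J=\langle uv-vu,\,v^2,\,xv,\,ux,\,vx,\,x^2\rangle$ in the variables $u,v,x$, the space $H_n$ has the basis $u^n,\zeta_n,xu^{n-1}$. Now $L_v,R_v,R_x$ are compact. In terms of matrix units $E_{ij}$ for this basis, modulo compacts,
\[
L_u=S\otimes(E_{11}+E_{22}),\qquad L_x=S\otimes E_{31},\qquad R_u=S\otimes1 .
\]
Hence $\OO\cong M_2(C(\T))\oplus C(\T)$ and $\OO^\dagger\cong C(\T)$. These algebras are not $KK$-dual, because $K_0(\OO)\cong\Z^2$ and $K^*(\OO^\dagger)\cong\Z$ in both degrees.

\section{Duality classes for quadratic polynomials}

From now on $J=\langle P\rangle$, with $P=\sum_{i,j}a_{ij}\xi_i\xi_j$. Let $V_1,V_2\subset H$ be the smallest subspaces with $P\in V_1\otimes V_2$. Both have dimension $\rank A$. If $y\perp V_1$, then $y\otimes H_n\subset H_{n+1}$, and similarly on the right. Therefore, for all $x\in H$,
\begin{equation}\label{eq:free}
L_y^*L_x=(x,y)1\quad(y\perp V_1),\qquad R_{y'}^*R_x=(x,y')1\quad(y'\perp V_2).
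\end{equation}

When $V_1=V_2=V$, the projections onto $V$ in the individual legs commute with the terms of $h_n$. Putting $H_n^0=H_n\cap V^{\otimes n}$ and looking at the first leg that lies in $V^\perp$, we get
\begin{equation}\label{eq:decomp}
H_n=H_n^0\oplus\bigoplus_{k<n}H_k^0\otimes V^\perp\otimes H_{n-k-1}.
\end{equation}
For $x\in V$ the operator $L_x$ acts only on the factors $H^0_k$ and $H_n^0$.

\subsection{An operator inequality}

Let $K_0,K_1$ be Hilbert spaces. Call a linear map $x\mapsto T_x$ from $H$ to $B(K_0,K_1)$ \emph{admissible} if for all orthonormal pairs $x,y\in H$
\[
T_xT_x^*+T_yT_y^*\le1\qquad\text{and}\qquad T_x^*T_x+T_y^*T_y\ge1 .
\]
Put $M_T=\sum_{i,j}a_{ij}\,\xi_i\otimes T_{\xi_j}\colon K_0\to H\otimes K_1$.

\begin{lemma}\label{lem:pair}
Assume that $\rank A\ge2$ and $T$ is admissible. Then $M_T^*M_T\ge\sigma_2^2$, where $\sigma_2$ is the second largest singular value of $A$. Furthermore, let $K_2=\ker M_T^*\subset H\otimes K_1$, and for $\eta\in K_1$ let $T'_x\eta$ be the projection of $x\otimes\eta$ onto $K_2$. Then $T'$ is admissible.
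\end{lemma}

\begin{proof}
Write $P=\sum_k\sigma_kx_ky_k$ with orthonormal families $(x_k)$, $(y_k)$ and $\sigma_1\ge\sigma_2\ge\dots$. Then $C:=M_T^*M_T=\sum_k\sigma_k^2T_{y_k}^*T_{y_k}\ge\sigma_2^2$.

The first inequality for $T'$ is obvious. We have $T_x'^*T'_x=1-M_xC^{-1}M_x^*$ for a unit vector $x$, where $M_x\colon K_0\to K_1$ is the component of $M_T$ along $x$. So we must show that
\begin{equation}\label{eq:pair}
M_xC^{-1}M_x^*+M_yC^{-1}M_y^*\le1 .
\end{equation}
The left hand side depends only on the span of $x$ and $y$. By the singular value decomposition of the component of $P$ in $\operatorname{span}\{x,y\}\otimes H$, we may assume that $M_x=aF$ and $M_y=bG$, where $a\ge b\ge0$ and $F=T_{x'}$, $G=T_{y'}$ for an orthonormal pair $x',y'$. If $b=0$, then~\eqref{eq:pair} is clear. Otherwise, from $C\ge a^2F^*F+b^2G^*G$ and $F^*F+G^*G\ge1$ we get
\[
C\ge a^2F^*F+b^2(1-F^*F),\qquad C\ge a^2(1-G^*G)+b^2G^*G .
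\]
With $\varphi(s)=a^2s/(b^2+(a^2-b^2)s)$ this gives
\[
M_xC^{-1}M_x^*\le\varphi(FF^*),\qquad M_yC^{-1}M_y^*\le1-\varphi(1-GG^*).
\]
As $\varphi$ is operator monotone on $[0,1]$ and $FF^*\le1-GG^*$, we obtain~\eqref{eq:pair}.
\end{proof}

Starting from $L\colon H\to B(H_0,H_1)$, we conclude by induction that if $\rank A\ge2$, then
\begin{equation}\label{eq:ineq}
L_x^*L_x+L_y^*L_y\ge1,\qquad R_x^*R_x+R_y^*R_y\ge1\qquad\text{for orthonormal }x,y .
\end{equation}
For $m=2$ this is the monotonicity of ground state projections under the partial trace discovered in~\cite{BG}.

\subsection{The dual class}

Consider the rows $\bL,\bR$ and the columns $\bM,\bN$ over $\TT^\dagger\otimes\TT$ with entries
\[
\bL_i=1\otimes L_i,\qquad\bR_i=R_i\otimes1,\qquad\bM_i=\sum_ja_{ij}\bL_j,\qquad\bN_j=\sum_ia_{ij}\bR_i .
\]
Then $\bL\bM=\bR\bN=0$, $Z=\bR\bL^*$, and
\[
\partial:=\sum_{i,j}a_{ij}R_i\otimes L_j=\bR\bM=\bL\bN .
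\]
For $a,b\ge1$, the operator $\partial^*$ acts on $H_a\otimes H_b$ as the contraction with $P$ in the legs $a$ and $a+1$. Hence
\begin{equation}\label{eq:kerd}
\ker\partial^*=\ran p,\qquad\|\partial^*\xi\|^2\le\|P\|^2(\|\xi\|^2-\|Z\xi\|^2).
\end{equation}
In particular, \emph{if $\partial$ is bounded below, then the system is gapped.}

Assume that $\rank A\ge2$. By Lemma~\ref{lem:pair}, $C=\bM^*\bM$ and $D=\bN^*\bN$ are invertible, and $\bL^*\bL+\bM C^{-1}\bM^*=\bR^*\bR+\bN D^{-1}\bN^*=1$. So the $2\times m$ matrices
\[
U_L=\begin{pmatrix}\bL\\C^{-1/2}\bM^*\end{pmatrix},\qquad U_R=\begin{pmatrix}\bR\\D^{-1/2}\bN^*\end{pmatrix}
\]
are isometries, with range projections $\diag(1-1\otimes e_0,1)$ and $\diag(1-e_0\otimes1,1)$. Put $Y=D^{-1}\bN^*\bM$ and
\begin{equation}\label{eq:W}
W=U_RU_L^*=\begin{pmatrix}Z&\partial C^{-1/2}\\D^{-1/2}\partial^*&D^{1/2}YC^{-1/2}\end{pmatrix}\in M_2(\TT^\dagger\otimes\TT).
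\end{equation}
Its image in $M_2(\OO^\dagger\otimes\OO)$ is unitary, and we define $\delta$ to be the class of this unitary. Reversal interchanges $U_L$ and $U_R$, so it takes $W$ to the adjoint of the corresponding matrix for $P^\dagger$. For Temperley--Lieb polynomials, $W^*$ is the partial isometry of~\cite{AK} and~\cite[Section~3.1]{AGN}, and $\delta$ is the dual class of~\cite{AGN}.

From $\bR^*\bR+\bN D^{-1}\bN^*=1$ we get the first of the following identities, which implies the other two:
\begin{equation}\label{eq:Y}
\bM=\bR^*\partial+\bN Y,\qquad Z^*\partial+\partial Y=0,\qquad C=\partial^*\partial+Y^*DY .
\end{equation}
Thus $\|\eta\|\le\mathrm{const}\,(\|\partial\eta\|+\|Y\eta\|)$ and $\|\partial Y\eta\|\le\|\partial\eta\|$. Since $Y$ maps $H_a\otimes\F$ into $H_{a-1}\otimes\F$, where $H_{-1}=0$, induction on $a$ shows that
\begin{equation}\label{eq:inj}
\text{$\partial$ is bounded below on $H_a\otimes\F$ for every $a$.}
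\end{equation}

\subsection{Critical polynomials}

We now determine when the bound in~\eqref{eq:inj} is uniform. The relevant polynomials are
\begin{equation}\label{eq:uvw}
P=uv-vw+cv^2,\qquad\|v\|=1,\quad u,w\in v^\perp\setminus\{0\},\quad c\in\C .
\end{equation}

\begin{definition}
We call $P$ \emph{critical} if it has the form~\eqref{eq:uvw} with $\|u\|=\|w\|$.
\end{definition}

Note that $P$ is of Jordan type if and only if it has the form~\eqref{eq:uvw} with $u=w$ and $c\ne0$. Up to sign, reversal interchanges $u$ and $w$ and changes the sign of $c$.

\begin{lemma}\label{lem:Lv}
Let $P$ be as in~\eqref{eq:uvw}, with $u,w$ linearly independent and $\|w\|\le\|u\|=1$. If $\|w\|<1$, then $L_v$ is bounded below. If $\|w\|=1$, then there is $\gamma>0$ such that $\|L_v\xi\|^2\ge\gamma\|\xi\|^2/(n+1)$ for all $n$ and $\xi\in H_n$.
\end{lemma}

\begin{proof}
Put $\tilde w=w-cv$, so that $P=uv-v\tilde w$. Define $\Lambda\colon T(H)\to T(H)$ by $\Lambda(u^kv\eta)=\tilde w^k\eta$ for $k\ge0$, and by zero on the orthogonal complement of such elements. Then
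\[
\Lambda(x\eta)=(x,v)\eta+(x,u)\tilde w\Lambda(\eta)\quad(x\in H),\qquad\Lambda(P\eta)=0 .
\]
By induction on the degree, $\Lambda(J)\subset J$. Hence $f_n\Lambda L_v\xi=f_n\Lambda(v\xi)=\xi$ for $\xi\in H_n$, and it suffices to bound $f_n\Lambda$ on $H^{\otimes(n+1)}$.

Since $v\tilde w^j\equiv u^jv$, we have
\begin{equation}\label{eq:kappa}
\tilde w^k=w^k-c\sum_{i+j=k-1}w^iv\tilde w^j\equiv w^k-c\,\kappa_kv,\qquad\kappa_k:=\sum_{i+j=k-1}w^iu^j .
\end{equation}
Thus $\Lambda(\sum_{k\le n}u^kv\eta_k)\equiv\sum_kw^k\eta_k-c\sum_k\kappa_kv\eta_k$. The terms of the last sum are mutually orthogonal, since $\kappa_k\in(v^\perp)^{\otimes(k-1)}$. Therefore, on $H^{\otimes(n+1)}$,
\[
\|f_n\Lambda\|\le\Big(\sum_{k\le n}\|w\|^{2k}\Big)^{1/2}+|c|\max_{k\le n}\|\kappa_k\| .
\]
This is bounded if $\|w\|<1$. If $\|w\|=1$, then $|(w,u)|<1$, and $\|\kappa_k\|^2\le\sum_{i,i'<k}|(w,u)|^{|i-i'|}=O(k)$. So the bound is $O((n+1)^{1/2})$.
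\end{proof}

\begin{theorem}\label{thm:gap}
If $P$ is not critical, then the system is gapped. If in addition $\rank A\ge2$, then $\partial$ is bounded below.
\end{theorem}

\begin{proof}
By~\eqref{eq:free}, $(R_{y'}^*\otimes L_y^*)\partial=(P,y'y)1$ for $y\perp V_1$ and $y'\perp V_2$. So $\partial$ is bounded below unless
\begin{equation}\label{eq:perp}
P\perp V_2^\perp\otimes V_1^\perp .
\end{equation}

\emph{Rank at most one.} Either $P=0$, or $P$ is a multiple of a square $x^2$, or~\eqref{eq:perp} fails. In the first two cases the ideal is monomial in a suitable orthonormal basis.

\emph{Rank two.} We may assume~\eqref{eq:perp}. Put $V_0=V_1\cap V_2$. Condition~\eqref{eq:perp} says that the image of $P$ in $(V_1/V_0)\otimes(V_2/V_0)$ is zero, so $V_0\ne0$. If $\dim V_0=1$, let $v$ be a unit vector in $V_0$. If $\dim V_0=2$, choose an orthonormal basis $x,v$ of $V_0$ with $(P,x^2)=0$. In both cases $P\in Hv+vH$, so $P$ has the form~\eqref{eq:uvw}, with $\|u\|\ne\|w\|$. After reversal and rescaling we may assume that $\|w\|<\|u\|=1$.

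If $u,w$ are independent, choose $y'\perp v,w$ with $(u,y')\ne0$. Then $(R_{y'}^*\otimes1)\partial=(u,y')\,1\otimes L_v$, which is bounded below by Lemma~\ref{lem:Lv}.

If $w=\mu u$, we use~\cite[Theorem~1]{BG}. It says that for a unit vector $\psi\in\C^2\otimes\C^2$ the Hamiltonians $h_n$ have a spectral gap bounded away from zero if and only if the matrix
\[
\begin{pmatrix}\langle\psi|01\rangle&\langle\psi|11\rangle\\-\langle\psi|00\rangle&-\langle\psi|10\rangle\end{pmatrix}
\]
does not have two eigenvalues of the same nonzero modulus. For $\psi=P/\|P\|$ and the basis $u,v$, this matrix is triangular and the ratio of its eigenvalues has modulus $|\mu|<1$. The gap persists for $m>2$: on each joint eigenspace of the projections onto $V_1=V_2$ in the individual legs, $h_n$ is a sum of such Hamiltonians on disjoint intervals. Since $\|\partial^*\xi\|^2=\|P\|^2(h_{a+b}\xi,\xi)$ on $H_a\otimes H_b$, the operator $\partial$ has closed range. It is injective by~\eqref{eq:inj}, so it is bounded below.

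\emph{Rank $n\ge3$.} Suppose that $\partial$ is not bounded below. Then it has a nonzero kernel in some representation of $\TT^\dagger\otimes\TT$. By~\eqref{eq:Y}, $Y$ preserves this kernel and is bounded below on it, so it has there an approximate eigenvalue $\lambda\ne0$. Passing to the GNS-representation of a weak$^*$ limit of vector states, we get a unit vector $\zeta$ with $\partial\zeta=0$ and $Y\zeta=\lambda\zeta$. By~\eqref{eq:Y}, $\bM\zeta=\lambda\bN\zeta$. It follows that the linear maps
\[
\ell\colon V_2\ni x\mapsto(1\otimes L_x)\zeta,\qquad r\colon V_1\ni y\mapsto(R_y\otimes1)\zeta
\]
have the same range $\mathcal V$. For any orthonormal bases $(x_k)$ of $V_2$ and $(y_k)$ of $V_1$,
\[
\sum_k|(\ell x_k,ry_k)|=\sum_k\big|\big((R_{y_k}^*\otimes1)\zeta,(1\otimes L_{x_k}^*)\zeta\big)\big|\le1
\]
by the Cauchy--Schwarz inequality. Thus the trace norm of $r^*\ell$ is at most $1$. For the operators $F=\ell\ell^*$ and $G=rr^*$ on $\mathcal V$ this gives
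\begin{equation}\label{eq:fid}
\Tr(F^{1/2}G^{1/2})\le\|G^{1/2}F^{1/2}\|_1=\|r^*\ell\|_1\le1 .
\end{equation}

Let $\lambda_1\le\dots\le\lambda_n\le1$ and $\mu_1\le\dots\le\mu_n\le1$ be the eigenvalues of $\ell^*\ell$ and $r^*r$. By~\eqref{eq:ineq}, $\lambda_1+\lambda_2\ge1$ and $\mu_1+\mu_2\ge1$. If $\dim\mathcal V<n$, then $\lambda_1=\mu_1=0$ and all the other eigenvalues equal $1$. So $F=G=1$ and $\dim\mathcal V=n-1\ge2$, contradicting~\eqref{eq:fid}.

If $\dim\mathcal V=n$, put $a=\min\{\lambda_1,1/2\}>0$ and $b=\min\{\mu_1,1/2\}>0$, and say $a\ge b$. Then $\lambda_k\ge1-a$ and $\mu_k\ge1-b$ for $k\ge2$. By the rearrangement inequality for traces,
\[
\Tr(F^{1/2}G^{1/2})\ge\sum_k\sqrt{\lambda_k\mu_{n+1-k}}\ge\sqrt{a(1-b)}+\sqrt{(1-a)(1-b)}+\sqrt{(1-a)b}>a+(1-a).
\]
This again contradicts~\eqref{eq:fid}.
\end{proof}

\begin{remark}
Although we will not need it, \emph{the Hamiltonians $h_n$ have a uniform spectral gap if and only if $P$ is not critical}. This settles the rank one case of the problem for $m\ge3$ raised in~\cite{BG}.

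Indeed, in the gapped case $\sup_a\eps(a,k,1)$ decays exponentially, which implies a uniform spectral gap by the martingale method~\cite{Na}. For critical $P$ with proportional $u,w$ there is no gap by~\cite{BG}. Let $u,w$ be independent unit vectors. By~\eqref{eq:kappa}, $vw^n\equiv u^kvw^{n-k}+c\,v\kappa_kvw^{n-k}$ for $1\le k\le n$. The right hand sides are mutually orthogonal and have squared norms $O(k)$. Averaging with weights proportional to $1/k$ gives $\|L_vw^n\|^2=O(1/\log n)$. By symmetry $R_vu^n\to0$, so $\partial(u^n\otimes w^n)\to0$. Hence the injective operator $\partial$ does not have closed range, and there is no gap.
\end{remark}

\section{Proof of duality}

Theorems~\ref{thm:gap} and~B already give Theorem~A(1) for $\rank A\le1$. In this section we assume that $\rank A\ge2$ and that $P$ is not of Jordan type.

\subsection{The graphs of \texorpdfstring{$\partial$}{d}}

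For $0<t<\infty$ let $g_t$ be the projection onto $\{(t\partial\eta,\eta)\}\subset(\F\otimes\F)^2$, so
\[
g_t=\begin{pmatrix}\partial\\t^{-1}\end{pmatrix}(t^{-2}+\partial^*\partial)^{-1}\begin{pmatrix}\partial^*&t^{-1}\end{pmatrix}\in M_2(\TT^\dagger\otimes\TT).
\]
Put also $g_\infty=\diag(1-p,0)$. These projections preserve the spaces
\[
\E_n=(H_n\otimes\F)\oplus(H_{n-1}\otimes\F).
\]
By~\eqref{eq:kerd} and~\eqref{eq:inj}, the restriction of $g_t$ to $\E_n$ is norm continuous in $t\in[1,\infty]$. The key estimate is the following.

\begin{prop}\label{prop:graph}
For every $x\in H$ we have $\sup_{1\le t\le\infty}\|[g_t,L_x\otimes1]|_{\E_n}\|\to0$ as $n\to\infty$.
\end{prop}

In one of the cases we will need a fact about two variables.

\begin{lemma}\label{lem:ell}
Let $m=2$ and $P=uv-\mu vu+cv^2$, where $u,v$ are orthonormal, $|\mu|=1$, and either $\mu\ne1$ or $c=0$. Then $\limsup_n\|(L_u^*L_u+L_v^*L_v)|_{H_n}\|\le1$.
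\end{lemma}

\begin{proof}
Put $u'=u+c(1-\mu)^{-1}v$, or $u'=u$ if $\mu=1$. Then $P=u'v-\mu vu'$. Define $\sigma\in GL(H)$ by $\sigma u'=\mu u'$ and $\sigma v=v$. For every $k$, the operator $\sigma^k\otimes\sigma^{k+1}\otimes\dots\otimes\sigma^{k+n-1}$ maps the degree $n$ part of the commutator ideal onto $J_n$, cf.~\cite[Section~2]{BG}.

Let $H^{(l)}$ be $H$ with the norm $\|\sigma^l\cdot\|$. For a finite set $\Sigma\subset\Z_+$, let $\|\cdot\|_\Sigma$ be the norm on the commutative homogeneous polynomials of degree $|\Sigma|$, viewed as a quotient of $\bigotimes_{l\in\Sigma}H^{(l)}$. When $0\notin\Sigma$, let $c(\Sigma)$ be the best constant in
\[
\|uF\|^2_{\Sigma\cup\{0\}}+\|vF\|^2_{\Sigma\cup\{0\}}\le c(\Sigma)\|F\|_\Sigma^2 .
\]
Using the above identification with $k=1$ for $H_n$ and $k=0$ for $H_{n+1}$, we see that the norm in the lemma is $c(\{1,\dots,n\})$.

If $\Sigma\subset\Sigma'$, then $c(\Sigma')\le c(\Sigma)$. To see this, lift $F$ isometrically to the tensor product of the polynomial space for $\Sigma$ with $\bigotimes_{l\in\Sigma'\setminus\Sigma}H^{(l)}$, multiply in the first factor, and pass to the quotient.

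If $|\Sigma|=r$ and $\sigma^l=1$ for all $l\in\Sigma$, then we are in the symmetric Fock space, where $c(\Sigma)=(r+2)/(r+1)$. In general $\sigma$ is diagonalizable with eigenvalues of modulus one, so there are infinitely many $l$ with $\sigma^l$ as close to $1$ as we like. Hence for every $r$ there is $\Sigma$ with $c(\Sigma)\le(r+3)/(r+1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
If $P$ is not critical, then by Theorem~\ref{thm:gap} the path $g_t$, $1\le t\le\infty$, is norm continuous in $M_2(\TT^\dagger\otimes\TT)$. By Proposition~\ref{prop:local} the commutators then form a compact subset of $M_2(\K\otimes\TT)$, and we are done.

Let $P$ be critical. By continuity it suffices to consider $t<\infty$. Our estimates will be uniform in $t\in(0,\infty)$, so we may rescale $P$ and assume~\eqref{eq:uvw} with $\|u\|=\|w\|=1$. Put
\[
K_n=(1-g_t)\E_n=\{(\xi,-t\partial^*\xi):\xi\in H_n\otimes\F\}.
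\]
Since $L_x\otimes1$ commutes with $\partial$, it preserves the range of $g_t$. So we have to estimate $g_t(L_x\otimes1)$ on $K_n$. Let $T_x\colon K_n\to K_{n+1}$ be the compression of $L_x\otimes1$. Then $T_x^*$ is the restriction of $L_x^*\otimes1$.

For $n\ge1$ we view $\E_n$ as a subspace of $H^{\otimes(n-1)}\otimes\E_1$. For $j,a\ge1$, a vector of $H_j\otimes K_a$ is determined by its first component, which lies in $H_j\otimes H_a\otimes\F$. The vector belongs to $K_{j+a}$ exactly when the contraction of this component with $P$ in the legs $j,j+1$ vanishes. In other words,
\begin{equation}\label{eq:K}
K_{j+a}=\ker\partial_T^*,\qquad\partial_T=\sum_{k,l}a_{kl}R_k\otimes T_{\xi_l}\colon H_{j-1}\otimes K_{a-1}\to H_j\otimes K_a .
\end{equation}
For $n\ge1$ and $\eta\in K_n$, the vectors $(L_x\otimes1)\eta$ and $T_x\eta$ are the projections of $x\otimes\eta$ onto $\E_{n+1}$ and $K_{n+1}$, respectively. Also, $y\otimes K_n\subset K_{n+1}$ for $y\perp V_1$, so $T_y^*T_x=(x,y)1$ on $K_n$.

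\smallskip
\emph{Case 1: $u$ and $w$ are linearly independent.} Choose $y\perp u,v$ with $(w,y)\ne0$. For $a\ge2$ we have $(1\otimes T_y^*)\partial_T=-(w,y)R_v\otimes1$. By Lemma~\ref{lem:Lv} applied to $P^\dagger$, there is $\gamma\in(0,1)$, depending only on $P$, such that $\partial_T^*\partial_T\ge\gamma\|P\|^2/j$ on $H_{j-1}\otimes K_{a-1}$. By~\eqref{eq:K}, the same lower bound holds for $\partial_T\partial_T^*$ on $(H_j\otimes K_a)\ominus K_{j+a}$.

Take $\zeta\in(H\otimes K_n)\ominus K_{n+1}$, and put $\zeta_j=(f_j\otimes1)\zeta$ for $1\le j\le n$. Then $\zeta_j\in(H_j\otimes K_{n+1-j})\ominus K_{n+1}$. For $j<n$, the operator $\partial_T^*$ acts on $\zeta_j$ as the contraction with $P$ in the legs $j,j+1$. Hence, as in~\eqref{eq:kerd},
\[
\frac\gamma j\|\zeta_j\|^2\le\|P\|^{-2}\|\partial_T^*\zeta_j\|^2\le\|\zeta_j\|^2-\|\zeta_{j+1}\|^2 .
\]
It follows that $\|\zeta_n\|^2\le\prod_{j<n}(1-\gamma/j)\|\zeta\|^2\le n^{-\gamma}\|\zeta\|^2$.

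Now, for $\eta\in K_n$, the vector $g_t(L_x\otimes1)\eta$ is the projection of $\zeta=x\otimes\eta-T_x\eta$ onto $\E_{n+1}\subset H_n\otimes\E_1$. Its norm is therefore at most $\|\zeta_n\|\le n^{-\gamma/2}\|x\|\,\|\eta\|$.

\smallskip
\emph{Case 2: $w=\mu u$.} Here $V_1=V_2=V=\operatorname{span}\{u,v\}$. As $P$ is not of Jordan type, $\mu\ne1$ or $c=0$.

We first show that $T\colon H\to B(K_n,K_{n+1})$ is admissible for all $n$. The first inequality is inherited from $L$. The upper left corner of $1-g_t$ is $(1+t^2\partial\partial^*)^{-1}\ge p$. So on $K_0=\F$ we have $\|T_x\eta\|\ge\|p(x\otimes\eta)\|=\|L_x\eta\|$, and~\eqref{eq:ineq} gives the claim for $n=0$. For the other $n$ it follows from Lemma~\ref{lem:pair} and~\eqref{eq:K} with $j=1$.

For $x\perp V$ we have $g_t(L_x\otimes1)=0$ on $K_n$, $n\ge1$. It remains to consider $x=u,v$. Fix $r<n$. As in~\eqref{eq:decomp},
\[
K_n=K_n'\oplus\bigoplus_{k<r}H_k^0\otimes V^\perp\otimes K_{n-k-1},
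\]
where $K_n'$ consists of the vectors whose first $r$ legs lie in $V$. The operators $L_u\otimes1$ and $L_v\otimes1$ map the last $r$ summands into $K_{n+1}$. For $\eta\in K_n'$, admissibility of $T$ gives
\[
\sum_{x=u,v}\|g_t(L_x\otimes1)\eta\|^2=\sum_{x=u,v}\big(\|(L_x\otimes1)\eta\|^2-\|T_x\eta\|^2\big)\le\Big(\sup_{k\ge r}\|(L_u^*L_u+L_v^*L_v)|_{H^0_k}\|-1\Big)\|\eta\|^2 .
\]
By Lemma~\ref{lem:ell}, the last constant is arbitrarily small for large $r$.
\end{proof}

\begin{cor}\label{cor:local}
The subproduct system is local.
\end{cor}

\begin{proof}
The number $\eps(1,a,b)$ is the norm of the row formed by the restrictions of the operators $(1-p)(L_i\otimes1)$ to $H_{a+b}\subset H_a\otimes H_b$. So Proposition~\ref{prop:graph} for $t=\infty$ gives $\sup_b\eps(1,a,b)\to0$. For the other condition apply this to $P^\dagger$.
\end{proof}

\subsection{The homotopy}

By Corollary~\ref{cor:local} and Proposition~\ref{prop:local}, the algebras $\OO$ and $\OO^\dagger$ are nuclear and $\Delta$ is defined. In view of Section~\ref{sec:ext}, the following theorem, applied to $P$ and $P^\dagger$, completes the proof of Theorem~A(1).

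\begin{theorem}\label{thm:hom}
We have $\langle W\rangle=\langle U\rangle=\beta^{-1}\otimes1$.
\end{theorem}

\begin{proof}
All operators in this proof act on direct sums of copies of $E=\F\otimes\OO$. Put $E_+=(1-e_0\otimes1)E$, so that $W\colon E^2\to E_+\oplus E$ is unitary. For $t>0$ and positive invertible $Q\in\TT^\dagger\otimes\OO$, put
\[
\Xi_{t,Q}=\begin{pmatrix}Z&t\partial\\-tQ\partial^*&-Y\end{pmatrix},\qquad\Xi_t=\Xi_{t,1},\qquad\Gamma_t=\begin{pmatrix}1&t\partial\\-t\partial^*&1\end{pmatrix}.
\]

We claim that $\Xi_{t,Q}\colon E^2\to E_+\oplus E$ is invertible. Conjugation by $\diag(1,t)$ turns it into $\Xi_{1,t^2Q}$, so let $t=1$. The claim holds for $Q=D^{-1}$, since
\begin{equation}\label{eq:XiW}
\Xi_{1,D^{-1}}=\diag(1,-D^{-1/2})\,W\diag(1,C^{1/2}).
\end{equation}
Consider $d_1=\binom{\partial}{-Y}\colon E\to E_+\oplus E$ and $d_2=(Z^*,-\partial)\colon E_+\oplus E\to E$. By~\eqref{eq:Y}, $d_2d_1=0$. The columns of $\Xi_{1,Q}$ are $\diag(1,Q)d_2^*$ and $d_1$. The operator $d_2\diag(1,Q)d_2^*$ equals $1$ for $Q=D^{-1}$, because $W^*W=1$, and so it is invertible for all $Q$. The case $Q=D^{-1}$ now shows that $d_1$ is injective with range $\ker d_2$, and this implies the claim for all $Q$.

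The operator $\Gamma_t$ is invertible, as $\Gamma_t-1$ is skew-adjoint. Put $\Omega_t=\Xi_t\Gamma_t^{-1}$. Deforming $\Gamma_1$ to $1$ and $Q=1$ to $Q=D^{-1}$, and using~\eqref{eq:XiW}, we see that $\Omega_1$ and $W$ have the same class in $K_1(\OO^\dagger\otimes\OO)$. Hence $\langle\Omega_1\rangle=\langle W\rangle$.

The two columns of $\Gamma_t$ have the same ranges as $1-g_t$ and $g_t$, respectively. Comparing them with the columns of $\Xi_t$, we get
\[
\Omega_t=\diag(Z,1)(1-g_t)+\diag(1,-Y)g_t .
\]
This formula makes sense for $t=\infty$ and gives $\Omega_\infty=\diag(U,1)$. The family $(\Omega_t)_{1\le t\le\infty}$ is bounded and strictly continuous, so it defines an adjointable operator $\Omega$ on the Hilbert module $C([1,\infty])\otimes E^2$. By Propositions~\ref{prop:local} and~\ref{prop:graph}, $\Omega$ commutes with $\TT\otimes1$ modulo the compact operators on this module.

It remains to check that $\Omega$ is invertible modulo compacts. Since $Z^*\partial+\partial Y=0$,
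\[
\Xi_t^*\Xi_t-\Xi_1^*\Xi_1=(t^2-1)\diag(\partial\partial^*,\partial^*\partial)=\Gamma_t^*\Gamma_t-\Gamma_1^*\Gamma_1 .
\]
Choose $\gamma\in(0,1]$ with $\Xi_1^*\Xi_1\ge\gamma\Gamma_1^*\Gamma_1$. Then $\Xi_t^*\Xi_t\ge\gamma\Gamma_t^*\Gamma_t$, that is, $\Omega_t^*\Omega_t\ge\gamma$, for all $1\le t<\infty$. As $\Omega_t$ has range $E_+\oplus E$, we also have $\Omega_t\Omega_t^*\ge\gamma\diag(1-e_0\otimes1,1)$. Both inequalities persist at $t=\infty$, and $e_0\otimes1$ is compact.

Thus $\Omega$ defines a homotopy of semisplit extensions, and $\langle\Omega_1\rangle=\langle\Omega_\infty\rangle=\langle U\rangle$. The last equality of the theorem is Proposition~\ref{prop:KP}.
\end{proof}

\subsection{K-theory}

The duality lets us compute the groups in Theorem~A(3). Note that, for every $P$ of rank at least two, the isometry $U_L$ over $\TT$ shows that
\begin{equation}\label{eq:e0}
[e_0]=(2-m)[1]\quad\text{in }K_0(\TT).
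\end{equation}

\begin{cor}\label{cor:K}
Theorem~A(3) holds if $P$ is not of Jordan type.
\end{cor}

\begin{proof}
Let $B$ be the universal C$^*$-algebra generated by the entries of a unitary $2\times m$ matrix. Ara and Goodearl~\cite{AG} proved that $K_0(B)\cong\Z/(m-2)\Z$, and that $K_1(B)$ is $\Z$ for $m=2$ and zero otherwise. The matrix $U_L$ defines a homomorphism $B\to\OO$, and by~\eqref{eq:W} the class $\delta$ comes from $K_1(\OO^\dagger\otimes B)$. Since the product with $\delta$ maps $K^{*+1}(\OO^\dagger)$ onto $K_*(\OO)$, the map $K_*(B)\to K_*(\OO)$ is surjective.

Next, $U_R\colon\F^m\to\F^2$ is Fredholm of index $-1$ and intertwines the actions of $\TT$ modulo compacts. It therefore defines a homomorphism $K_0(\TT)\to\Z$ with $[1]\mapsto-1$. By~\eqref{eq:e0}, the class $[1]\in K_0(\OO)$ has order $m-2$, or infinite order if $m=2$. For $m=2$ the class $[U_L]\in K_1(\OO)$ has index $-1$, so it also has infinite order. Hence $K_*(B)\to K_*(\OO)$ is injective.
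\end{proof}

\section{The Jordan plane}\label{sec:Jordan}

Let $P$ be of Jordan type. After rescaling we may assume that $P=uv-vu+cv^2$, with $u,v$ orthonormal and $c>0$. Until the final proof we take $m=2$. Then $\dim H_n=n+1$, since $H\otimes H_n\cong H_{n+1}\oplus H_{n-1}$ by Lemma~\ref{lem:pair}.

We have $u^n\in H_n$. Let $\omega$ be the projection onto the closed span of these vectors. Splitting words according to the position of the first $v$, we get, with strong convergence,
\begin{equation}\label{eq:res}
1=\omega+\sum_{k\ge0}L_{u^kv}L_{u^kv}^* .
\end{equation}
Let $\mathcal W_r$ be the set of words in $u,v$ that begin and end with $v$ and contain $r+1$ letters $v$.

\begin{lemma}\label{lem:words}
We have $\sum_{\alpha\in\mathcal W_r}\|L_\alpha\|^2\le\frac1{r!}\big(\frac{\pi^2}{3c^2}\big)^r$.
\end{lemma}

\begin{proof}
From $vu-uv\equiv cv^2$, induction gives $kc\,vu^{k-1}v\equiv vu^k-u^kv$ for $k\ge1$. Among words of a fixed length, write $[n_0,\dots,n_r]$ for the one with $v$ at the positions $n_0<\dots<n_r$. Then
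\[
c(n_{i+1}-n_i)[n_0,\dots,n_r]\equiv[n_0,\dots,\widehat{n_{i+1}},\dots,n_r]-[n_0,\dots,\widehat{n_i},\dots,n_r].
\]
The rational functions $\prod_j(z+cn_j)^{-1}$ satisfy the same recursion. Their partial fraction expansion therefore gives
\[
[n_0,\dots,n_r]\equiv\sum_j\Big(\prod_{i\ne j}\frac1{c(n_i-n_j)}\Big)[n_j].
\]
So for this word $\|L_\alpha\|^2\le\sum_j\prod_{i\ne j}(c(n_i-n_j))^{-2}$. A pair $(\alpha,j)$ with $\alpha\in\mathcal W_r$ is determined by the $r$-element set $\{n_i-n_j:i\ne j\}\subset\Z\setminus\{0\}$. Summing over all such sets gives at most $\frac1{r!}(\sum_{k\ne0}(ck)^{-2})^r$.
\end{proof}

Thus $Q_r=\sum_{\alpha\in\mathcal W_r}L_\alpha L_\alpha^*$ belongs to $\TT$, and $\|Q_r\|\to0$. By~\eqref{eq:res},
\begin{equation}\label{eq:Qr}
Q_0=L_vL_v^*,\qquad Q_r-Q_{r+1}=\sum_{\alpha\in\mathcal W_r}L_\alpha\omega L_\alpha^* .
\end{equation}

\begin{prop}\label{prop:omega}
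The projection $\omega$ belongs to $\TT$, and $[\omega,R_v]$ is not compact. The corner $\omega\TT\omega$ is the classical Toeplitz algebra generated by the shift $L_u\omega$.
\end{prop}

\begin{proof}
Let $H^{\otimes\infty}$ be the infinite tensor product with reference vector $u^\infty=u\otimes u\otimes\cdots$. Consider the isometries $\iota_n\colon H_n\to H^{\otimes\infty}$, $\xi\mapsto\xi\otimes u^\infty$, and the operators $\ell_x\eta=x\otimes\eta$. The projections $f_n\otimes1$ decrease to a projection $f_\infty$, and the projections onto $H^{\otimes n}\otimes u^\infty$ increase to $1$. So their products $q_n=\iota_n\iota_n^*$ converge strongly to $f_\infty$. Since $\iota_{n+1}L_x\iota_n^*=q_{n+1}\ell_xq_n$, it follows that $\iota_{n+d}T\iota_n^*$ converges strongly for every homogeneous $T\in\TT$ of degree $d$. In particular,
\begin{equation}\label{eq:conv}
\lim_n(Tu^n,u^{n+d})\ \text{ exists},
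\end{equation}
and $\iota_{n+1}L_vu^n\to\psi:=f_\infty(v\otimes u^\infty)$.

The product vector $\bigotimes_{k\ge1}(u+(ck)^{-1}v)$ lies in $H^{\otimes\infty}$, because $\sum_kk^{-2}<\infty$. It lies in the range of $f_\infty$, because $\frac1{k+1}-\frac1k+\frac1{k(k+1)}=0$. As it is not orthogonal to $v\otimes u^\infty$, we conclude that $\psi\ne0$.

For every $\eta\in H^{\otimes\infty}$ we have $\ell_u^{*k}\eta\to(\eta,u^\infty)u^\infty$. Applying this to $\eta=\ell_v^*\psi$, we get
\[
\lim_k\lim_n\big\|L_{vu^k}^*L_vu^n-\|\psi\|^2u^{n-k}\big\|=0 .
\]
By~\eqref{eq:Qr}, $L_v\omega L_v^*\in\TT$. The elements $L_{vu^k}^*(L_v\omega L_v^*)L_{vu^k}$ of $\TT$ converge to $\|\psi\|^4\omega$ in the Calkin algebra, so $\omega\in\TT$. By~\eqref{eq:conv}, the homogeneous elements of $\omega\TT\omega$ are weighted powers of the shift or of its adjoint with convergent weights. This proves the last claim.

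Finally, reversal followed by $u\mapsto-u$ preserves $P$, so $\|R_vu^n\|=\|L_vu^n\|\to\|\psi\|>0$. Since $\omega R_v=0$, the commutator $[\omega,R_v]=-R_v\omega$ is not compact.
\end{proof}

\begin{prop}\label{prop:JKK}
The algebra $\TT$ is nuclear, and the embedding $\C\to\TT$ is a $KK$-equivalence.
\end{prop}

\begin{proof}
Let $\I\supset\K$ be the ideal of $\TT$ generated by $\omega$. It is Morita equivalent to the classical Toeplitz algebra. So $K_1(\I)=0$, and $K_0(\I)\cong K_0(\I/\K)\cong\Z$, with generator $[\omega]$.

By~\eqref{eq:Qr}, $L_v\in\I$. Since $L_uL_u^*+L_vL_v^*=1-e_0$ and $1-L_v^*L_v\le L_u^*L_u\le1$, the quotient $\TT/\I$ is generated by the image of $L_u$, which is a unitary of degree one. The degree zero part $\I_0$ of $\I$ is the closed span of the operators $T\omega T'^*$, with $T,T'$ homogeneous of the same degree. These have rank at most one on every $H_n$, while $\dim H_n\to\infty$. Hence $1\notin\I$ and $\TT/\I\cong C(\T)$. It follows that $\TT$ is nuclear and satisfies the UCT.

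It remains to show that the index map $K_1(\TT/\I)\to K_0(\I)$ is bijective. Modulo compacts, $\omega$ is a minimal projection in $\TT^\T$ by~\eqref{eq:conv}. It generates $\I_0$ as an ideal of $\TT^\T$ modulo compacts, since $L_u\omega$ is a unitary of degree one in the corner $\omega\OO\omega$. So the image of $\I_0$ in $\OO$ is an elementary C$^*$-algebra.

As $1-L_u^*L_u\in\I_0$, the spectrum of $L_u^*L_u$ is therefore countable. By functional calculus, the generator of $\TT/\I$ lifts to a partial isometry $T$ of degree one. In the image of $\I_0$, the projections $1-T^*T$ and $1-TT^*$ are sums of, say, $r$ and $r'$ projections equivalent to $\omega$. Their ranks on $H_n$ are then $r$ and $r'$ for all large $n$. The rank of $T\colon H_n\to H_{n+1}$ is thus $n+1-r=n+2-r'$, and the index of the generator is $(r-r')[\omega]=-[\omega]$.

The six-term exact sequence now gives $K_1(\TT)=0$ and $K_0(\TT)=\Z[1]$, and the UCT finishes the proof.
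\end{proof}

\begin{proof}[Proof of Theorem~A for $P$ of Jordan type]
Let $m\ge2$ be arbitrary and $V=\operatorname{span}\{u,v\}$. Denote by $\F^0$ and $\TT^0$ the Fock space and the Toeplitz algebra of $P$ in the two variables $u,v$. The subspace $\F^0\subset\F$ reduces $L_x$ and $R_x$ for $x\in V$. So by Proposition~\ref{prop:omega}, $\TT$ and $\TT^\dagger$ do not commute modulo compacts. This proves (2).

By~\eqref{eq:decomp}, $\F=\bigoplus_{k\ge0}(\F^0\otimes V^\perp)^{\otimes k}\otimes\F^0$. For $m>2$ this identifies $\TT$ with the Toeplitz--Pimsner algebra of the correspondence $\F^0\otimes V^\perp\otimes\TT^0$ over $\TT^0$, with the left action on the first factor. Hence $\TT$ is nuclear~\cite{Kat}, and $\TT^0\to\TT$ is a $KK$-equivalence~\cite{Pim}. (This step is also covered by the free product theorem of~\cite{AGe}.) So Proposition~\ref{prop:JKK} holds for all $m$.

By~\eqref{eq:e0}, $\OO$ has the $K$-groups stated in (3). As it satisfies the UCT, it is $KK$-equivalent to $C(\T)$ if $m=2$, and to the Cuntz algebra $\OO_{m-1}$ if $m\ge3$. The same holds for $\OO^\dagger$, since $P^\dagger$ is also of Jordan type. These algebras are $KK$-dual to themselves with dimension shift $1$, by~\cite{KP} or by Theorem~B for the zero ideal in $m-1$ variables. Therefore $\OO_P$ and $\OO_{P^\dagger}$ are $KK$-dual.
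\end{proof}

\end{document}
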